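\documentclass[prb,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\rn}[1]{\|#1\|_{\mathrm r}}

\begin{document}

\title{Lifetime of the Many-body Localized Regime in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cold atoms in a two-dimensional random potential remember their initial positions for a long time, and numerically optimized shallow circuits reproduce this behavior. The longest time scale derived rigorously so far is $\exp[c\ln^{3/2}(\Delta/J)]$, where $\Delta$ is the disorder strength and $J$ the hopping amplitude. We construct a shallow circuit analytically for the disordered Bose-Hubbard model with bounded occupations, in any dimension and at any system size. At sufficiently strong disorder it yields commuting, strictly local, approximately conserved operators. They preserve the occupation of almost all sites up to times $\exp[c\ln^{2}(\Delta/J)]$ in every initial state, and up to times $\exp[c\ln^{3}(\Delta/J)]$ in typical initial states. No assumption on level statistics is made. In two and higher dimensions the exponent $2$ is optimal for the class of short-range Hamiltonians we treat. The exponent $3$ is reached by retaining the many-body resonances and showing that they form small clusters in Fock space.
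\end{abstract}

\maketitle

Strong disorder can stop an isolated interacting system from reaching equilibrium, a phenomenon called many-body localization (MBL)~\cite{Anderson,Basko,Gornyi}. Its clearest sign is local memory: long after a quench, the density profile still resembles the one that was prepared. In one dimension this memory is believed to be permanent. In two dimensions it is seen in optical lattices~\cite{Choi,Hur}, although heuristic arguments predict that it is eventually lost~\cite{Chandran,Avalanche}. The quantity to determine is then its lifetime.

Wahl, Pal and Simon~\cite{WPS} studied the two-dimensional Bose-Hubbard model by optimizing a shallow quantum circuit on lattices of up to $10\times10$ sites. They found signatures of a localized regime and pointed out that the residual error of the circuit bounds the lifetime from below. How small this error can be made at large disorder was left open. The best rigorous time scale we know of in dimension $d\ge2$ is due to McDonough, Lemm and Lucas~\cite{MLL}. For qubits in Gaussian random fields they obtain MBL-like dynamics up to times $\exp(c\lambda^{1+1/d})$, where $\lambda$ is the logarithm of the disorder strength in units of the coupling.

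In this article, we raise this scale to $\exp(c\lambda^{3})$ in every dimension, for typical initial states at any filling. The error is measured in the norm used in Ref.~\onlinecite{WPS}. For arbitrary initial states we prove a lifetime $\exp(c\lambda^{2})$. We also exhibit a short-range model in two dimensions in which a specially chosen state loses its memory by the time $\exp(3\lambda^2)$. Typical states can thus outlive the worst states by an amount that no adjustment of constants accounts for.

These results are asymptotic. The disorder they require is far stronger than in experiments, so they neither confirm nor contradict the critical value estimated in Ref.~\onlinecite{WPS}. They also do not decide whether a stable MBL phase exists in two dimensions. Complete proofs are given in Methods.

\vspace{12pt}
\noindent\textbf{MBL in one and higher dimensions}\\
Localized chains are described by commuting quasi-local conserved operators, the l-bits~\cite{Serbyn,Huse}. Their existence has been derived under an assumption on level spacings~\cite{Imbrie,Borgnia}, and without it for resonance-free segments~\cite{DGHP} and for heavy-tailed weak bonds~\cite{Borgnia}. A much simpler argument gives approximate l-bits in chains with lifetime $\exp(c\lambda^{2-\eta})$ for any $\eta>0$~\cite{DHMP}. Approximate l-bits suffice for memory because
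\begin{equation}
\|n_i(t)-n_i\|\le 2\|\tau-n_i\|+|t|\,\|[H,\tau]\|
\label{eq:basic}
\end{equation}
for any operator $\tau$, where $n_i(t)=e^{iHt}n_ie^{-iHt}$.

Higher dimensions bring two difficulties. Rare weakly disordered regions may start avalanches~\cite{Avalanche}, though only on extremely long time scales~\cite{GH}. In addition, the energy cost of a many-particle rearrangement depends on the spectator particles around it, an effect known as spectral diffusion~\cite{GMPB}. For $d\ge2$ there can be enough spectators to tune this cost to zero; a related instability of l-bits was discussed in Ref.~\onlinecite{Chandran}. The bounds of Refs.~\onlinecite{MLL,DHMP} rest on excluding resonances for all local configurations at once. Theorem~\ref{thm:upper} below shows that no bound valid for all states can pass $\exp(C\lambda^2)$ in the class considered here.

To go further we allow resonances and analyze their geometry. This division of labor goes back to Nekhoroshev~\cite{Nekhoroshev}. De Roeck and Huveneers~\cite{DH14} brought it to quantum lattice models without quenched disorder, where it gives bounds to every fixed order of perturbation theory (see also Ref.~\onlinecite{Bols}). Our rotations are local Schrieffer-Wolff transformations~\cite{BDL}, as in Refs.~\onlinecite{Imbrie,DHMP,MLL}. The new ingredients are a second rotation with a much smaller resonance threshold, and a bound on the dimension of resonant clusters in Fock space.

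\vspace{12pt}
\noindent\textbf{Model and circuit}\\
Let $\Lambda$ be a box in $\mathbb Z^d$ with open or periodic boundaries, equipped with the graph distance. Each site holds at most $n_{\max}=q-1\ge1$ bosons. Fock states are labeled by configurations $x\in\{0,\dots,q-1\}^\Lambda$. We consider $H=H_0+V$ with
\begin{equation}
H_0=\sum_i\big[\delta_in_i+w_i(n_i)\big],\qquad V=\sum_{k\ge1}\sum_XV_{k,X}.
\label{eq:H}
\end{equation}
The $\delta_i$ are independent, with probability densities bounded by $1/\Delta$. The $w_i$ are arbitrary non-random real functions. Each $V_{k,X}$ is a non-random Hermitian operator acting on a connected set $X$ of at most $2k$ sites, and
\begin{equation}
\sum_{X\ni i}\rn{V_{k,X}}\le\Delta\,\eps^k\quad\text{for all }i,k.
\label{eq:class}
\end{equation}
Here $\rn{A}=\max_x\sum_{x'}|A_{xx'}|$. This norm is submultiplicative, and it dominates the operator norm $\|A\|$ when $A$ is Hermitian or anti-Hermitian.

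The model of Refs.~\onlinecite{Choi,WPS}, with truncated occupations, has
\[
V=-J\sum_{\langle i,j\rangle}(a_i^\dag a_j+a_j^\dag a_i),\qquad w_i(n)=\frac{U'}{2}n(n-1),
\]
and Gaussian $\delta_i$ with full width at half maximum $\Delta$. It satisfies our assumptions with $\eps=4d\,n_{\max}J/\Delta$, for every $U'$. A trapping potential can be included in $w_i$. From now on we set $\Delta=1$ and $\lambda=\ln(1/\eps)$.

Typical states are described by the norm $\|A\|_\rho^2=\tr(\rho A^\dag A)$, where $\rho$ is the maximally mixed state. If all $V_{k,X}$ conserve particle number, $\rho$ may instead be any non-random density matrix that is a function of $\sum_in_i$. This includes the uniform mixture at any fixed filling.

We construct one circuit $U$ for the whole lattice, together with operators $\nu_i$ that are diagonal in the Fock basis, and define
\begin{equation}
\tau_i=Un_iU^\dag,\qquad\hat\tau_i=U\nu_iU^\dag.
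\end{equation}
All of these operators commute. The $\tau_i$ are dressed occupations of the kind optimized in Ref.~\onlinecite{WPS}, here with more layers. The $\nu_i$ take values in $\{0,\dots,q-1\}$ and differ from $n_i$ only on rare resonant configurations.

\vspace{12pt}
\noindent\textbf{Memory time of the experimental model}\\
Our main result holds for every Hamiltonian of the form \eqref{eq:H}, \eqref{eq:class}. Probabilities $\bP$ and expectations $\bE$ refer to the disorder.

\begin{theorem}\label{thm:main}
There are $c,C,\eps_0>0$, depending only on $d$ and $q$, such that the following holds for $\eps<\eps_0$ and all $\Lambda$. There exist a circuit $U$, whose depth and gate diameters are at most $C\lambda^2$, and diagonal operators $\nu_i$, such that $\tau_i$ and $\hat\tau_i$ act within distance $C\lambda^4$ of $i$. For each site there is an event $\cG_i$ with $\bP(\cG_i)\ge1-\eps^{1/8}$ and the following properties.

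(a) On $\cG_i$,
\begin{equation}
\|\tau_i-n_i\|\le q\eps^{1/4},\qquad\|[H,\tau_i]\|\le e^{-c\lambda^2}.
\end{equation}

(b) For every $\rho$ as above,
\begin{align}
\bE\big[1_{\cG_i}\|\hat\tau_i-\tau_i\|_\rho^2\big]&\le e^{-c\lambda^2},\\
\bE\big[1_{\cG_i}\|[H,\hat\tau_i]\|_\rho^2\big]&\le e^{-c\lambda^3}.\label{eq:fom}
\end{align}
\end{theorem}

For maximally mixed $\rho$, the squared norm in Eq.~\eqref{eq:fom} is, up to a constant factor, one site's contribution to the figure of merit of Ref.~\onlinecite{WPS}, evaluated on $\hat\tau_i$. By Markov's inequality it is below $e^{-c\lambda^3/2}$ with probability at least $1-2\eps^{1/8}$.

\begin{corollary}
On $\cG_i$, $\|n_i(t)-n_i\|\le3q\eps^{1/4}$ for all $|t|\le e^{c\lambda^2/2}$. Moreover, with $T=e^{c\lambda^3/4}$,
\begin{equation}
\bE\sup_{|t|\le T}\|n_i(t)-n_i\|_\rho^2\le2q^2\eps^{1/8}.
\label{eq:memory}
\end{equation}
\end{corollary}

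The first statement applies to every initial state, including charge density waves and domain walls. To interpret the second, draw a Fock state $x$ from $\rho$, evolve it, and measure site $i$. The probability $p$ of finding a value other than $x_i$ is at most $\|(n_i(t)-n_i)|x\rangle\|^2$. Its average is therefore $O(\eps^{1/8})$ up to time $T$. The on-site entanglement entropy is at most $-p\ln p-(1-p)\ln(1-p)+p\ln q$. By concavity, its average stays $O(\lambda\eps^{1/8})$ over the same interval.

The exponents arise as follows. At order $k$ in $\eps$ there are $e^{O(k)}$ processes near a given site. Up to an order $L\propto\lambda$, all their energy denominators typically exceed $\eps^{1/4}$. A first rotation removes these processes and leaves a coupling of size $e^{-c\lambda^2}$. In a second rotation, only denominators below a threshold of this much smaller size need to count as resonant. A \emph{given} configuration then has no resonance, with high probability, up to an order $K\propto\lambda^2$. Higher orders have amplitude $e^{-c\lambda^3}$.

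Discarding the resonant configurations would cost their probability, which we can only bound by $e^{-c\lambda^2}$. Instead, we join configurations related by a resonant process and let $\nu_i$ be the least occupation of site $i$ in the resulting cluster. This quantity is conserved by all resonant processes near $i$. A distant process can change it only through a chain of about $L$ linearly independent resonances. Such a chain has probability $e^{-cL\lambda^2}$, which is again of the form $e^{-c\lambda^3}$.

\vspace{12pt}
\noindent\textbf{Loss of memory in tuned states}\\
The weaker bound in part (a) is not an artifact of the proof.

\begin{theorem}\label{thm:upper}
Let $d\ge2$, $q=2$, $w_j=0$, and let the disorder be Gaussian as above. Fix a site $i$ at distance at least $7\lambda$ from the boundary of a box with sides at least $14\lambda$. There is a number-conserving $V$ obeying Eq.~\eqref{eq:class} such that the following holds with probability tending to $1$ as $\eps\to0$. For some Fock state and some time $t\le e^{3\lambda^2}$, the occupation of site $i$ has been reversed with quantum probability at least $1/(1+\eps^2)$. In particular, every $\tau$ with $\|\tau-n_i\|\le1/4$ satisfies $\|[H,\tau]\|\ge e^{-3\lambda^2}/4$.
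\end{theorem}

In the example, a row of $O(\lambda)$ sites rearranges collectively. The rows above it hold spectators, which fix the detuning one binary digit at a time. The interaction decays by a factor $\eps$ per lattice spacing, so of order $\lambda$ spectators are needed at each distance. A chain has no room for them, but a plane does. This $V$ is built for the purpose and is not nearest-neighbor hopping. Theorem~\ref{thm:main}(b) applies to it, so in this model the worst-case and typical lifetimes have different exponents.

\vspace{12pt}
\noindent\textbf{Conclusions}\\
We have shown that shallow circuits describe the strongly disordered Bose-Hubbard model in two dimensions up to times $\exp[c\ln^3(\Delta/J)]$, uniformly in the system size. For short-range models as a class, the lifetime that can be guaranteed in all states is $\exp[\Theta(\ln^2\Delta)]$ in every dimension $d\ge2$.

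We do not claim that the exponent $3$ is optimal, and avalanche estimates~\cite{GH} suggest much longer times. Our bounds concern local memory and do not include a Lieb-Robinson velocity, which Ref.~\onlinecite{MLL} also provides. It remains open whether nearest-neighbor hopping alone produces the tuned resonances of Theorem~\ref{thm:upper}.

\vspace{12pt}
\noindent\textbf{Methods}

\section{Construction of the circuit}\label{sec:circuit}

Throughout, $\eps$ is small depending only on $d$ and $q$. We set
\begin{gather*}
\Gamma=2(2d+2)^4q^4,\quad L=\Big\lfloor\frac{\lambda}{10\ln\Gamma}\Big\rfloor,\quad K=\Big\lfloor\frac{L^2}{8}\Big\rfloor,\\
\gamma_1=\eps^{1/4},\qquad\gamma_2=\eps^{L/8}.
\end{gather*}
Then $K>L$ and
\begin{equation}
\Gamma^L\le\eps^{-1/10},\qquad\Gamma^K\le\gamma_2^{-1/10}.
\label{eq:entropy}
\end{equation}

\emph{Terms.} A term is a Hermitian operator $A$ labeled by a degree $k\ge1$ and a nonempty active set $F\subset\Lambda$, such that $A$ commutes with $n_j$ for $j\notin F$. It acts only on its support. In the first stage the support is $F$. In the second it is $F^+$, the set of sites within distance $2L$ of $F$. A series is a collection of terms, finitely many in each degree. Initially the terms are the $V_{k,X}$, with $F=X$.

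Generators are anti-Hermitian and carry the same labels. Commutators are expanded term by term. Degrees add, active sets are united, and pairs with disjoint supports are omitted because they commute. Terms that happen to vanish are kept, so the labels do not depend on the disorder.

\emph{Blocks.} Partition $\Lambda$ into rectangular cells with sides between $K$ and $2K$, leaving uncut any direction in which $\Lambda$ is shorter than $K$. The block of a cell is the set of sites within distance $6K$ of it, and has diameter at most $(2d+12)K$. Each block meets a number of other blocks bounded in terms of $d$. We can thus color the cells with $\chi=\chi(d)$ colors so that blocks of equal color are disjoint. A term is assigned to the cell containing the first site of $F$, in a fixed ordering of $\Lambda$.

\emph{One layer.} Let $D$ be real and diagonal, $W$ a series, and $\gamma>0$. Write $\omega_{xx'}=D(x)-D(x')$. For a term $A$, let $A^{\rm nr}$ retain only the entries with $|\omega_{xx'}|\ge\gamma$. Define a generator by $(S_A)_{xx'}=-A_{xx'}/\omega_{xx'}$ on those entries and zero elsewhere. Then $[D,S_A]=-A^{\rm nr}$.

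For a given degree $k$ and color, let $S=\sum S_A$ and $Y=\sum A^{\rm nr}$, summed over the terms of $W$ with that degree and color. With $\ad(\cdot)=[\,\cdot\,,S]$, we have $e^{-S}(D+W)e^S=D+W'$, where
\begin{equation}
W'=(W-Y)+\sum_{p\ge1}\Big[\frac{\ad^p(W)}{p!}-\frac{\ad^p(Y)}{(p+1)!}\Big].
\label{eq:step}
\end{equation}
Here $W-Y$ means that each selected $A$ is replaced by $A-A^{\rm nr}$. All new terms have degree greater than $k$. We process the degrees in increasing order, and all colors within each degree. A term that has been processed is never changed again within the stage.

\emph{First stage.} We take $D=H_0$, $W=V$, $\gamma=\gamma_1$, and process degrees $1,\dots,L$. By induction, a term of degree $k$ has a connected active set of at most $2k$ sites.

\emph{Second stage.} Let $\Phi$ be the sum of the diagonal parts of the resulting terms of degree at most $L$. From now on $D=H_0+\Phi$. We let $W$ consist of the terms of degree greater than $L$, take $\gamma=\gamma_2$, and process degrees $L+1,\dots,K$. Any off-diagonal remainder of degree at most $L$ is ignored in defining this stage.

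The terms of $\Phi$ have diameter less than $2L$. Hence, if $x$ and $x'$ differ only on a set $F$, then $\omega_{xx'}$ depends only on their restrictions to $F^+$. In particular, $S_A$ is supported in $F^+$. The active set of a second-stage term of degree $k$ has two properties:
\begin{enumerate}
\item[(i)] it is a union of at most $k/L$ connected sets whose sizes sum to at most $2k$;
\item[(ii)] its diameter is at most $6k-4L$.
\end{enumerate}
Both hold initially because $k>L$. Both survive commutators, since overlapping supports imply that the active sets are within distance $4L$.

In either stage, a generator of degree at most $K$ is therefore supported in the block of its cell. Each $e^S$ is a single layer of gates on disjoint blocks. We let $U$ be the product of these $\chi K$ layers, ordered from left to right as they were constructed. If the $V_{k,X}$ conserve particle number, so do all terms and gates.

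\emph{The operators $\nu_i$.} Call a set admissible if it has diameter at most $6K$ and is a union of at most $K/L$ connected sets whose sizes sum to at most $2K$. Fix $i$, and let $B$ be the ball of radius $(14L+6)K$ about $i$. Join distinct configurations $x,x'$ by an edge if they differ only within an admissible subset of $B$ and
\begin{equation}
|D(x)-D(x')|<\gamma_2.
\end{equation}
Let $\cC(x)$ be the connected component of $x$, and define
\begin{equation}
\nu_i(x)=\min_{x'\in\cC(x)}x'_i.
\end{equation}
This depends only on the restriction of $x$ to $B^+$.

\section{Reduction to a finite region}\label{sec:finite}

Each layer enlarges a support by at most $(2d+12)K$. The operators $\tau_i$, $\hat\tau_i$ and all gates in their causal cones thus lie within distance
\[
R=(14L+6)K+2L+\chi(2d+12)K^2=O(\lambda^4)
\]
of $i$. Let $\Omega$ be the ball of radius $R+2K$ about $i$. Its size is polynomial in $\lambda$, so $|\Omega|\le2^L$. Let $H_\Omega=H_0+\sum_k\sum_{X\subset\Omega}V_{k,X}$.

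Apply the construction of Sec.~\ref{sec:circuit} to $H_\Omega$. Any term with support inside $\Omega$ is the same as for $H$. Indeed, it is computed from terms with active sets contained in its own, and from denominators involving only those terms of $D$ that lie in its support. The edges defining $\nu_i$ are unchanged for the same reason. So $\tau_i$ and $\hat\tau_i$ are the same for $H$ and $H_\Omega$.

A term of $H-H_\Omega$ that meets the ball of radius $R$ has more than $2K$ sites, hence degree greater than $K$. By Eq.~\eqref{eq:class}, these terms have total norm at most $2|\Omega|\eps^{K+1}\le\eps^K$. Therefore
\begin{equation}
\|[H-H_\Omega,\tau_i]\|,\ \|[H-H_\Omega,\hat\tau_i]\|\le2q\eps^K.
\label{eq:tail}
\end{equation}
In Secs.~\ref{sec:norms}--\ref{sec:proof}, the symbols $U$, $D$ and $\Phi$ refer to $H_\Omega$.

We need two counting bounds. A connected set of $s$ sites is traced by a walk of $2s-2$ steps around a spanning tree. An admissible set is thus specified by $\lfloor K/L\rfloor$ starting points and a word of length $4K$, whose letters are the $2d$ directions, a stop symbol and a blank. So $\Omega$ has at most $|\Omega|^{K/L}(2d+2)^{4K}$ admissible subsets. Each allows at most $q^{2K}$ changes of a configuration. Consequently:
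\begin{enumerate}
\item[($*$)] at most $\Gamma^K$ configurations differ from a given one only within an admissible subset of $\Omega$.
\end{enumerate}
Likewise, $\Omega$ has at most $|\Omega|(2d+2)^{4L}$ connected subsets of size at most $2L$. Each carries at most $q^{4L}$ pairs of local configurations, giving at most $\Gamma^L$ such pairs in total.

Let $\cG=\cG_i$ be the event that $|H_0(x)-H_0(x')|\ge\gamma_1$ for all distinct $x,x'$ differing only within one of these connected subsets. It depends only on $\delta=(\delta_j)_{j\in\Omega}$. Each difference is affine in some $\delta_j$ with a nonzero integer slope, so it violates the inequality with probability at most $2\gamma_1$. By Eq.~\eqref{eq:entropy},
\begin{equation}
\bP(\cG^c)\le2\gamma_1\Gamma^L\le2\eps^{3/20}\le\eps^{1/8}.
\end{equation}

\section{Accuracy of the two rotations}\label{sec:norms}

Given a submultiplicative norm $|\cdot|$ that dominates $\rn{\cdot}$, and $0<\theta\le1$, define $|W|_\theta=\sum_A\theta^{-\deg A}|A|$, summed over the terms of a series. Then $|[W,S]|_\theta\le2|W|_\theta|S|_\theta$.

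\begin{lemma}\label{lem:nf}
Suppose that every term processed in a stage obeys $|S_A|\le2|A|/\gamma$, $|A^{\rm nr}|\le|A|$ and $|A-A^{\rm nr}|\le|A|$. If initially $|W|_\theta\le b\le\gamma/(40\chi K)$, then $|W|_\theta\le2b$ throughout the stage. The product of its layers differs from the identity by at most $\theta/10$ in operator norm.
\end{lemma}

\begin{proof}
Suppose $\beta=|W|_\theta\le2b$ before a layer. Then $|Y|_\theta\le\beta$, $|W-Y|_\theta\le\beta$, and $|S|_\theta\le4b/\gamma\le1/(10\chi K)$. Equation~\eqref{eq:step} converges absolutely and gives
\[
|W'|_\theta\le\beta+2\beta\big(e^{2|S|_\theta}-1\big)\le\beta\Big(1+\frac1{2\chi K}\Big).
\]
There are at most $\chi K$ layers, so by induction the norm never exceeds $e^{1/2}b<2b$. Finally, each layer has $\|e^S-1\|\le\|S\|\le\theta|S|_\theta$, and these bounds add up to at most $\theta/10$.
\end{proof}

In the first stage we also track the dependence on the disorder. We regard terms as functions of $\delta\in\cG$ and use
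\[
|A|=\sup_{\delta\in\cG}\rn{A(\delta)}+\frac{\gamma_1}{2qL}\sup_{\delta\ne\delta'\in\cG}\frac{\rn{A(\delta)-A(\delta')}}{|\delta-\delta'|_\infty},
\]
which is submultiplicative. For a term of degree at most $L$, the definition of $\cG$ makes $A^{\rm nr}$ exactly the off-diagonal part of $A$. Its denominators satisfy $|\omega|\ge\gamma_1$ and
\[
\Big|\frac1{\omega(\delta)}-\frac1{\omega(\delta')}\Big|\le\frac{2qL}{\gamma_1^2}\,|\delta-\delta'|_\infty
\]
for all $\delta,\delta'\in\cG$. No convexity of $\cG$ is needed here. Hence $|S_A|\le2|A|/\gamma_1$.

Lemma~\ref{lem:nf} now applies with $\theta_1=\eps^{1/2}$ and $b_1=2|\Omega|\eps^{1/2}$. On $\cG$, all final terms of degree at most $L$ are diagonal, so nothing is ignored in passing to the second stage. Their sum obeys $|\Phi|\le2b_1\theta_1=4|\Omega|\eps$. Since $8qL|\Omega|\eps^{3/4}\le\eps^{1/2}/2$, we obtain
\begin{equation}
|\Phi(x;\delta)-\Phi(x;\delta')|\le\tfrac12\eps^{1/2}|\delta-\delta'|_\infty
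\label{eq:lip}
\end{equation}
for all $x$ and all $\delta,\delta'\in\cG$.

In the second stage we fix $\delta\in\cG$ and use $|\cdot|=\rn{\cdot}$, for which the three conditions on terms are immediate. Take $\theta_2=\eps^{1/4}$. All degrees exceed $L$, so initially
\[
|W|_{\theta_2}\le2b_1(\theta_1/\theta_2)^{L+1}\le\eps^{L/4}=:b_2.
\]
As $b_2=\gamma_2^2\le\gamma_2/(40\chi K)$, Lemma~\ref{lem:nf} applies again. Let $Z$ collect the final terms of degree at most $K$, and $E$ the rest. On $\cG$ we have
\begin{gather}
U^\dag H_\Omega U=D+Z+E,\qquad\|U-1\|\le\eps^{1/4}/5,\label{eq:normal}\\
\|Z\|+\|E\|\le\eps^{L/2},\qquad\|E\|\le\eps^{K/4}.\label{eq:sizes}
\end{gather}
Every term of $Z$ has an admissible active set, and its entries vanish unless $|D(x)-D(x')|<\gamma_2$.

\section{Resonant clusters}\label{sec:clusters}

View configurations as vectors in $\mathbb R^\Lambda$. The rank $\rk(x)$ is the dimension of the span of $\{x'-x:x'\in\cC(x)\}$.

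\begin{lemma}\label{lem:rank}
For every fixed $x$ and every $1\le m\le L$,
\[
\bP\big(\cG\cap\{\rk(x)\ge m\}\big)\le\gamma_2^{m/4}.
\]
\end{lemma}

\begin{proof}
If $\rk(x)\ge m$, there are edges $(u_j,v_j)$, $j=1,\dots,m$, whose differences $y_j=v_j-u_j$ are linearly independent, and with
\[
u_j\in x+\mathrm{span}(y_1,\dots,y_{j-1}).
\]
They are found successively. The connected set $\cC(x)$ contains $x$ and is not contained in this affine subspace, so some edge leaves the subspace.

A point of a $(j-1)$-dimensional affine subspace is determined by $j-1$ suitable coordinates. There are thus at most $q^{j-1}$ choices for $u_j$, and by ($*$) at most $\Gamma^K$ for $v_j$. The sequence therefore belongs to a non-random list of at most $(q^m\Gamma^K)^m$ candidates.

Fix a candidate. It consists of edges only if
\begin{equation}
|y_j\cdot\delta+c_j+\Phi(v_j;\delta)-\Phi(u_j;\delta)|<\gamma_2
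\label{eq:res}
\end{equation}
for all $j$, where the $c_j$ are non-random. The integer matrix $M$ with rows $y_j$ may be too badly conditioned for the $\Phi$ terms to be negligible. We therefore pass to a well-conditioned submatrix of at least half the size.

Let $\mu_k$ be the largest absolute value of a $k\times k$ minor of $M$, with $\mu_0=1$. Since $M$ has integer entries and rank $m$, we have $\mu_k\ge1$ for all $k\le m$. For $k_0=\lfloor m/2\rfloor$, Hadamard's inequality gives
\[
\prod_{k=k_0+1}^m\frac{\mu_{k-1}}{\mu_k}=\frac{\mu_{k_0}}{\mu_m}\le(q\sqrt m)^{k_0}\le(q\sqrt m)^{m-k_0}.
\]
Hence $\mu_{k-1}/\mu_k\le q\sqrt m$ for some $k\ge m/2$. Choose a $k\times k$ submatrix $M'$ with $|\det M'|=\mu_k$. By Cramer's rule the entries of its inverse are at most $q\sqrt m$ in absolute value, so $\rn{M'^{-1}}\le qm^{3/2}$.

Condition on all disorder variables except the $k$ belonging to the columns of $M'$. Suppose two choices $\delta,\delta'\in\cG$ both satisfy Eq.~\eqref{eq:res}. Subtracting the expressions in the rows of $M'$ and using Eq.~\eqref{eq:lip} yields
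\[
|\delta-\delta'|_\infty\le qm^{3/2}\big(2\gamma_2+\eps^{1/2}|\delta-\delta'|_\infty\big).
\]
Since $qm^{3/2}\eps^{1/2}\le1/2$, all solutions lie in a cube of side $4qm^{3/2}\gamma_2<1$. The densities are bounded by $1$, so the candidate has probability at most $(4qm^{3/2}\gamma_2)^{m/2}$.

Summing over candidates and using Eq.~\eqref{eq:entropy}, the probability in the lemma is at most
\[
\Big[q^L\,(4qL^{3/2})^{1/2}\,\gamma_2^{2/5}\Big]^m.
\]
The prefactor inside the bracket is $e^{O(\lambda)}$, whereas $\ln(1/\gamma_2)$ is of order $\lambda^2$. The bracket is thus at most $\gamma_2^{1/4}$.
\end{proof}

The next lemma shows that a cluster of small rank is shielded from distant changes.

\begin{lemma}\label{lem:shield}
If $\rk(x)<L$ and $\tilde x$ agrees with $x$ within distance $14LK$ of $i$, then $\nu_i(\tilde x)\le\nu_i(x)$.
\end{lemma}

\begin{proof}
The span defining $\rk(x)$ has a basis of fewer than $L$ edge differences. Every site whose occupation varies over $\cC(x)$ therefore lies in one of fewer than $L$ sets of diameter at most $6K$. Each of these sets meets at most two of the $2L$ shells
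\[
\Sigma_j=\{l:7Kj<\mathrm{dist}(l,i)\le7K(j+1)\},\quad0\le j<2L.
\]
So there is a shell $\Sigma_j$ on which all configurations in $\cC(x)$ equal $x$, and hence $\tilde x$. Let $I$ be the ball of radius $7Kj$ about $i$. For $u\in\cC(x)$, let $\pi(u)$ equal $u$ on $I$ and $\tilde x$ elsewhere. Then $\pi(x)=\tilde x$, and $\pi(u)=u$ on $I\cup\Sigma_j$.

Consider an edge $(u,v)$ in $\cC(x)$. The sites where $u$ and $v$ differ avoid $\Sigma_j$ and form a set of diameter at most $6K$. This set is either disjoint from $I$ or contained in $I$. In the first case $\pi(u)=\pi(v)$. In the second, $D(u)-D(v)$ depends only on sites in $I^+\subset I\cup\Sigma_j$, so $(\pi(u),\pi(v))$ is also an edge. Thus $\pi$ maps $\cC(x)$ into $\cC(\tilde x)$. It preserves the occupation of $i$, which proves the claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and its corollary}\label{sec:proof}

The locality statements and the bound on $\bP(\cG)$ were shown in Secs.~\ref{sec:circuit} and~\ref{sec:finite}. We now work on $\cG$, and recall that $L$ is of order $\lambda$ and $K$ of order $\lambda^2$.

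\emph{Part (a).} Equation~\eqref{eq:normal} gives $\|\tau_i-n_i\|\le2q\|U-1\|\le q\eps^{1/4}$. Since $[D,n_i]=0$, Eqs.~\eqref{eq:tail} and~\eqref{eq:sizes} give
\[
\|[H,\tau_i]\|\le2q\big(\eps^{L/2}+\eps^K\big)\le e^{-c\lambda^2}.
\]

\emph{Part (b).} The state $\rho$ commutes with $H$, $U$, $Z$ and all diagonal operators. In particular, conjugation by $U$ or by $e^{iHt}$ preserves $\|\cdot\|_\rho$. We have $\nu_i(x)=x_i$ when $\rk(x)=0$. Lemma~\ref{lem:rank} with $m=1$, averaged over $x$ with the non-random weights $\rho_{xx}$, gives
\[
\bE\big[1_\cG\|\hat\tau_i-\tau_i\|_\rho^2\big]\le q^2\gamma_2^{1/4}=q^2\eps^{L/32}.
\]

Let $P$ project onto the configurations with $\rk(x)\ge L$, and put $Q=[Z,\nu_i]$. We claim that
\begin{equation}
(1-P)Q(1-P)=0.
\label{eq:key}
\end{equation}
Suppose that a term of $Z$ with active set $F$ connects distinct configurations $x,x'$, both of rank less than $L$. If $F\subset B$, they are joined by an edge, so $\nu_i(x)=\nu_i(x')$. Otherwise every site of $F$ is farther than $14LK$ from $i$. Lemma~\ref{lem:shield}, applied in both directions, again gives $\nu_i(x)=\nu_i(x')$. This proves Eq.~\eqref{eq:key}.

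It follows that $Q=PQ+(1-P)QP$. Because $\rho$ commutes with $P$ and $Q$, we have $\|PQ\|_\rho^2=\tr(\rho PQQ^\dag P)$. Each of the two pieces therefore has squared $\rho$-norm at most $\|Q\|^2\tr(\rho P)$. As $\|Q\|\le2q\|Z\|\le1/2$, we get $\|Q\|_\rho^2\le\tr(\rho P)$. Together with $[D,\nu_i]=0$ and Eqs.~\eqref{eq:tail} and~\eqref{eq:sizes}, this yields
\[
\|[H,\hat\tau_i]\|_\rho\le\sqrt{\tr(\rho P)}+4q\eps^{K/4}.
\]
Lemma~\ref{lem:rank} with $m=L$ now gives
\[
\bE\big[1_\cG\|[H,\hat\tau_i]\|_\rho^2\big]\le2\eps^{L^2/32}+32q^2\eps^{K/2}\le e^{-c\lambda^3}.
\]
This completes the proof of Theorem~\ref{thm:main}.\hfill$\square$

\emph{Corollary.} The first statement is Eq.~\eqref{eq:basic} with $\tau=\tau_i$. The same inequality holds for $\|\cdot\|_\rho$. With $\tau=\hat\tau_i$ it gives, on $\cG$ and for $|t|\le T$,
\[
\|n_i(t)-n_i\|_\rho\le2q\eps^{1/4}+2\|\hat\tau_i-\tau_i\|_\rho+T\|[H,\hat\tau_i]\|_\rho.
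\]
By part (b), the square of the right side contributes $O(\eps^{1/2})$ to the expectation. Off $\cG$ the left side is at most $q$, which contributes at most $q^2\eps^{1/8}$. Equation~\eqref{eq:memory} follows.\hfill$\square$

\section{Proof of Theorem~\ref{thm:upper}}

Let $s=\lceil2\lambda/\ln2\rceil$, so that $2^{-s}\le\eps^2$. We use the sites $(j,r)$ with $0\le j<2s$ and $0\le r\le s$ in a lattice plane, where $i=(0,0)$. Define
\begin{align*}
V={}&g\prod_{p=0}^{s-1}\big(a^\dag_{(2p,0)}a_{(2p+1,0)}+\mathrm{h.c.}\big)\\
&+\sum_{r=1}^s\sum_{j=0}^{2s-1}\kappa_{j,r}\,n_{(j,0)}\big(2n_{(j,r)}-1\big),
\end{align*}
with $g=\eps^s/2$ and $\kappa_{j,r}=\eps\,2^{-[2s(r-1)+j+1]}$.

The first term has degree $s$ and acts on a row of $2s$ sites. We assign the $(j,r)$ term degree $r$ and the vertical segment joining its two sites, which has $r+1\le2r$ sites. Its norm is at most $\eps^r/2$, and each site lies in at most one segment of each degree. So Eq.~\eqref{eq:class} holds.

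Take a Fock state with one boson in each pair $\{(2p,0),(2p+1,0)\}$, its position encoded by $\sigma_p=\pm1$. The Hamiltonian couples it, with amplitude $g$, only to the state in which all $s$ bosons have changed sides. The two states differ at $i$ and span an invariant subspace. Their detuning is
\[
\omega=X_\sigma+\sum_{m=1}^{2s^2}\pm\,\eps2^{-m},\quad X_\sigma=\sum_p\sigma_p\big(\delta_{(2p,0)}-\delta_{(2p+1,0)}\big).
\]
Each sign in the sum over $m$ is set independently by the occupation of one spectator. That sum can therefore approximate any number in $[-\eps,\eps]$ to within $\eps2^{-2s^2}\le2\eps g$.

If $|X_\sigma|\le\eps$ for some $\sigma$, we can thus arrange $|\omega|\le2\eps g$. The transition probability of the two-level system then reaches
\[
\frac{g^2}{g^2+\omega^2/4}\ge\frac1{1+\eps^2}
\]
at a time $t\le\pi/(2g)=\pi\eps^{-s}\le e^{3\lambda^2}$. At this time $\|n_i(t)-n_i\|\ge3/4$, and Eq.~\eqref{eq:basic} gives the claimed bound on $\|[H,\tau]\|$.

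It remains to find $\sigma$. This is the random number partitioning problem~\cite{KKLO}, and we include the standard second-moment argument. Each $X_\sigma$ is a centered Gaussian of variance $sv$, with $v>0$ a constant. Let $\mathcal N$ count the $\sigma$ with $|X_\sigma|\le\eps$, and put $p_0=2\eps/\sqrt{2\pi sv}$. Then $\bE\mathcal N=(1+o(1))2^sp_0\to\infty$.

Two sign vectors with overlap $u=\sigma\cdot\sigma'/s\ne\pm1$ both contribute with probability at most $p_0^2/\sqrt{1-u^2}$, by the maximum of the bivariate Gaussian density. For such pairs $1-u^2\ge1/s$. By Hoeffding's inequality, the fraction of pairs with $|u|>s^{-1/4}$ is at most $2e^{-\sqrt s/2}$. The pairs with $u=\pm1$ contribute $2\bE\mathcal N$. Hence
\[
\bE\mathcal N^2\le(1+o(1))4^sp_0^2+2\bE\mathcal N,
\]
and $\bP(\mathcal N>0)\ge(\bE\mathcal N)^2/\bE\mathcal N^2\to1$.\hfill$\square$

\end{document}
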